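# MHM and MsHHO: equivalence for inexact local solvers and arbitrary sources, and sharp convergence for measurable coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Multiscale Hybrid-Mixed (MHM) and Multiscale Hybrid High-Order (MsHHO) methods are known to coincide when the local problems are solved exactly and the source is, or is replaced by, a piecewise polynomial. We prove an equivalence theorem with neither restriction. It covers conforming, nonconforming and mixed local solvers. We then prove that the common solution converges algebraically in the face degree $k$, uniformly in the mesh size and over all measurable coefficients of contrast $\kappa$. On randomly shifted grids with strongly imposed boundary conditions, the worst-case relative energy error is exactly of order $\sqrt{\kappa/(k+1)}$ for $k+1\ge\kappa\ge2$.

## 1. Known results and new results

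Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a Lipschitz polytope and let $f\in L^2(\Omega)$. The model problem is
$$-\operatorname{div}(A\nabla u)=f,\qquad u\in H^1_0(\Omega),$$
where $A$ is measurable and symmetric, and $0<\alpha I\le A\le\beta I$. Put $\kappa=\beta/\alpha$ and $\sigma=A\nabla u$. The MHM method [3] and the MsHHO method [4] use polynomials of degree $k$ on the faces and degree $m$ in the cells of a coarse mesh.

**Known equivalence results.** Chaumont-Frelet, Ern, Lemaire and Valentin [1, Theorem 5.1] assume exact local solves (the *one-level* methods). They prove that MHM and MsHHO coincide if $f$ is piecewise polynomial of degree $m$, or if MHM is applied to the projection of $f$. Their Remark 7.7 indicates two particular two-level extensions. It describes the $H(\mathrm{div})$-conformity provided by mixed local solvers as coming "at the price of equivalence".

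Lemaire [2] extends the one-level equivalence to four formulations, and also treats projection methods for cellwise constant $A$. A related trace formulation with a local source correction is analysed in [5] under compatibility conditions on the spaces.

**Known error estimates.** If $\alpha_K$ is a lower bound for $A$ on the cell $K$, the energy error bound of [1, Theorem 6.3] is
$$C_{k,m}\Big(\sum_K\alpha_K^{-1}\big(H_K^{2k+2}|\sigma|_{k+1,K}^2+H_K^{2m+4}|f|_{m+1,K}^2\big)\Big)^{1/2}.\tag{1}$$
The other rates I know for these methods require piecewise Sobolev regularity [3, 7, 8] or periodicity [4, 9, 10]. Faster rates for rough coefficients are known for different methods, which solve problems on overlapping patches [11, 12, 13]. Ye [14] proves an order-one lower bound for multiscale constructions with bounded overlap and locality.

**What is new.**

1. Theorem 1 proves equivalence for a general class of local solvers, including nonsymmetric and nonlinear ones, and for every $f\in L^2(\Omega)$. No inf-sup condition is needed. In particular, mixed solvers give both equivalence and $H(\mathrm{div})$-conformity.
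2. Theorem 2 bounds the error with no regularity assumption and gives a rate in $k$ that is uniform in $A$ at fixed contrast. It also extends (1) to two-level Galerkin methods, with explicit dependence on $k$.
3. Theorem 3 gives matching upper and lower bounds in both $k$ and $\kappa$ on shifted grids.
4. Theorem 4 determines the best exponent on fixed meshes of a rectangle up to a factor of two.

The proof of Theorem 1 uses hybridization and static condensation in the tradition of [15, 16]. The main tool for the other results is Lemma 2, which lifts jumps into a layer of width $H/(k+1)$.

## 2. The equivalence theorem

### 2.1 Local solvers

Let $\mathcal T$ be a finite partition of $\Omega$ into connected Lipschitz polytopes with planar faces. Choose finite-dimensional spaces $M_F\subset L^2(F)$ on the faces and $Q_K\subset L^2(K)$ in the cells. The choice $Q_K=\{0\}$ is allowed. Put $M_K=\prod_{F\subset\partial K}M_F$. Let $\Pi$ and $\Pi_{\partial K}$ be the $L^2$ projections onto $\prod_KQ_K$ and $M_K$. Outward normals are denoted by $\nu$.

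Equip $\prod_KM_K$ with the product $\langle\mu,\xi\rangle=\sum_K(\mu_K,\xi_K)_{\partial K}$. Let $\Lambda$ be the subspace of families whose two values on each interface sum to zero. Its orthogonal complement $M_0$ consists of the families that are single-valued on interfaces and zero on $\partial\Omega$.

A **local solver** on $K$ consists of:

- a real Hilbert space $V_K$ and a finite-dimensional subspace $N_K$;
- bounded linear maps $\iota_K:V_K\to L^2(K)$ and $\gamma_K:V_K\to M_K$;
- a form $a_K$ on $V_K\times V_K$, linear in its second argument, with $a_K(0,\cdot)=0$.

Write $|v|_K=\operatorname{dist}(v,N_K)$. We require, for some $c_K,C_K>0$:

- **(S1)** $|a_K(w,v)-a_K(w',v)|\le C_K|w-w'|_K|v|_K$.
- **(S2)** $a_K(w,w-w')-a_K(w',w-w')\ge c_K|w-w'|_K^2$.
- **(S3)** If $z\in N_K$ and $\gamma_Kz$ vanishes on some face of $K$, then $z=0$.

Different cells may use different solvers. In the following examples, $1\in M_F$ and $N_K$ consists of the constants.

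*Galerkin solvers.* Let $V_K$ be any closed subspace of $H^1(K)$ containing the constants. Take $\iota_Kv=v$, $\gamma_Kv=\Pi_{\partial K}v$ and $a_K(w,v)=(A\nabla w,\nabla v)_K$. The axioms follow from Poincaré's inequality. The one-level case is $V_K=H^1(K)$. The axioms still hold if $A\nabla w$ is replaced by a uniformly Lipschitz, strongly monotone flux $\mathbf a(x,\nabla w)$ with $\mathbf a(x,0)=0$.

*Other primal solvers.* If $\dim V_K<\infty$, then (S1) and (S2) hold for every bilinear form that vanishes when either argument is constant and satisfies $a_K(v,v)>0$ for nonconstant $v$. This covers Crouzeix–Raviart, HHO and coercive discontinuous Galerkin schemes on a submesh. The maps $\iota_K$ and $\gamma_K$ return the cell values and the projected boundary values.

*Mixed solvers* (cf. [6]). Let $X_K\subset H(\mathrm{div},K)$ and $W_K\subset L^2(K)$ be finite-dimensional, with $1\in W_K$. Assume that the discrete Neumann problems are solvable, in the sense that $\tau\mapsto(\operatorname{div}\tau,\tau\cdot\nu)$ maps $X_K$ onto
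$$\{(q,\mu)\in W_K\times M_K:\ (q,1)_K=(\mu,1)_{\partial K}\}.$$
Take $V_K=W_K\times M_K$, and let $\iota_K,\gamma_K$ be the two components. Define $G_Kv\in X_K$ by
$$(A^{-1}G_Kv,\tau)_K=-(\iota_Kv,\operatorname{div}\tau)_K+(\gamma_Kv,\tau\cdot\nu)_{\partial K}\quad\forall\tau\in X_K,\tag{2}$$
and set $a_K(w,v)=(A^{-1}G_Kw,G_Kv)_K$. The surjectivity gives $\ker G_K=\mathbb R(1,1)$, so the axioms hold.

We drop the index $K$ for products over all cells, and write $a=\sum_Ka_K$. Define
$$\widetilde V=\{v\in V:\ \gamma v\in M_0\},\qquad \Sigma_Kv=(\Pi\iota_Kv,\gamma_Kv),\qquad B_K=\ker\Sigma_K .$$

**Lemma 1.** Let $Z$ be $N_K^\perp$, $B_K$ or $\widetilde V$. Let $w_0$ belong to the ambient space ($V_K$ or $V$), and let $\ell\in Z'$. There is a unique $w\in w_0+Z$ with $a(w,v)=\ell(v)$ for all $v\in Z$.

*Proof.* In each case $Z$ is closed and $Z\cap N=\{0\}$. For $B_K$, this follows from (S3). If $z\in\widetilde V\cap N$, then (S3) gives $z_K=0$ on the cells with a boundary face, then on their neighbours, and so on.

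Since $\dim N<\infty$, the sum $Z+N$ is closed. Hence $\operatorname{dist}(\cdot,N)$ is an equivalent norm on $Z$. By (S1) and (S2), the map $y\mapsto a(w_0+y,\cdot)$ from $Z$ to $Z'$ is Lipschitz and strongly monotone. By Zarantonello's theorem, it is bijective. ∎

For $g\in L^2(\Omega)$, let $Sg\in\widetilde V$ be the solution of
$$a(Sg,v)=(g,\iota v)\qquad\forall v\in\widetilde V.\tag{3}$$

### 2.2 The methods

**MHM.** For $\ell\in V_K'$, let $T_K\ell\in N_K^\perp$ solve the Neumann problem $a_K(T_K\ell,v)=\ell(v)$ for all $v\in N_K^\perp$. Given a source $g$, find $(z,\lambda)\in N\times\Lambda$ such that
$$\ell_K(v):=(g,\iota_Kv)_K+(\lambda_K,\gamma_Kv)_{\partial K},\qquad w_K:=z_K+T_K\ell_K$$
satisfy
$$\ell_K|_{N_K}=0\quad\forall K,\qquad\langle\mu,\gamma w\rangle=0\quad\forall\mu\in\Lambda.\tag{4}$$
Set $u^{\rm MHM}(g)=w$. In the terminology of [1], $g=f$ gives the *original* method and $g=\Pi f$ gives the *fully explicit* method.

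**MsHHO.** The space of unknowns is
$$\widehat U=\Big\{\hat v=(v_K,v_{\partial K})_K\in\prod_K\Sigma_KV_K:\ (v_{\partial K})_K\in M_0\Big\}.$$
If every $\Sigma_K$ is onto, this is the usual space $\prod_KQ_K\times M_0$. Using Lemma 1, define $r^g\hat v\in V$ cell by cell through
$$\Sigma r^g\hat v=\hat v,\qquad a(r^g\hat v,b)=(g,\iota b)\quad\forall b\in B.\tag{5}$$
The reconstruction operator is $r=r^0$.

For bilinear $a_K$, the local reconstruction inverts $\Sigma_K$ on the space of computed Neumann solutions with data in $Q_K\times M_K$. Indeed, $a_K(w,\cdot)$ vanishes on $\ker\Sigma_K$ exactly when it is represented by such data. In the one-level case, $r$ is therefore the operator of [1, Lemma 4.1].

The *standard* method seeks $\hat u\in\widehat U$ with
$$a(r\hat u,r\hat v)=\sum_K(f,v_K)_K\qquad\forall\hat v\in\widehat U.\tag{6}$$
The *full-load* method seeks $\hat u\in\widehat U$ with
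$$a(r^f\hat u,r\hat v)=(f,\iota r\hat v)\qquad\forall\hat v\in\widehat U.\tag{7}$$
If $a$ is bilinear, then $r^f\hat u=r\hat u+b^f$, where $b^f=r^f0\in B$ is computed locally. Thus (6) and (7) have the same matrix. If $a$ is also symmetric, then $a(b^f,r\hat v)=0$, and (7) is exactly the variant of MsHHO in [1, Remark 5.3].

### 2.3 Statement and proof

**Theorem 1.** For any local solvers and any $f,g\in L^2(\Omega)$, the following hold.

**(a)** Problem (4) has a solution, and every solution gives $u^{\rm MHM}(g)=Sg$. The multiplier $\lambda$ is unique if and only if no nonzero $\mu\in\Lambda$ is orthogonal to $\gamma V$.

**(b)** Problem (6) has a unique solution, and $r\hat u=u^{\rm MHM}(\Pi f)$.

**(c)** Problem (7) has a unique solution, and
$$\hat u=\Sigma\,u^{\rm MHM}(f),\qquad r^f\hat u=u^{\rm MHM}(f).$$
In particular, its face unknowns and $r^f\hat u$ do not depend on the cell spaces $Q_K$.

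**(d)** Original MHM and standard MsHHO coincide if and only if $f-\Pi f\perp\iota\widetilde V$. If $a$ is symmetric and bilinear, their distance in the norm $\|v\|_a=a(v,v)^{1/2}$ equals
$$\sup_{0\ne v\in\widetilde V}\frac{(f-\Pi f,\iota v)}{\|v\|_a}.$$

**(e)** With mixed solvers, the common flux in (b) and in (c) belongs to $H(\mathrm{div},\Omega)$.

*Proof.* (a) By (S1), $a_K(w,v)$ is unchanged when an element of $N_K$ is added to either argument. Splitting test functions along $N_K\oplus N_K^\perp$ shows that (4), together with the definition of $w$, is equivalent to
$$w\in\widetilde V,\qquad a(w,v)=(g,\iota v)+\langle\lambda,\gamma v\rangle\quad\forall v\in V.\tag{8}$$
Testing with $v\in\widetilde V$ gives $w=Sg$.

Conversely, the linear functional $a(Sg,\cdot)-(g,\iota\,\cdot)$ vanishes on $\widetilde V$. This space is the common kernel of the finite-dimensional space of functionals $\langle\mu,\gamma\,\cdot\rangle$, $\mu\in\Lambda$. So the functional equals $\langle\lambda,\gamma\,\cdot\rangle$ for some $\lambda\in\Lambda$, which is unique up to elements orthogonal to $\gamma V$.

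(c) Note that $v\in\widetilde V$ if and only if $\Sigma v\in\widehat U$, and that $B\subset\widetilde V$. Every $v\in\widetilde V$ can be written as $v=r\Sigma v+b$ with $b\in B$. If $\hat u$ solves (7), then adding (5) and (7) shows that $r^f\hat u$ solves (3) with $g=f$. Hence $r^f\hat u=Sf$ and $\hat u=\Sigma Sf$.

Conversely, testing (3) with $b\in B$ gives $Sf=r^f\Sigma Sf$. Testing it with $r\hat v$ then shows that $\Sigma Sf$ solves (7).

(b) For $b\in B$ we have $(\Pi f,\iota b)=(f,\Pi\iota b)=0$, so $r^{\Pi f}=r$. Also $(\Pi f,\iota r\hat v)=\sum_K(f,v_K)_K$. Thus (6) is (7) with source $\Pi f$, and (c) applies.

(d) The two solutions are $Sf$ and $S\Pi f$. Both claims follow from (3).

(e) Let $\sigma_K=G_Kw_K$. By (2),
$$a_K(w,v)=-(\iota_Kv,\operatorname{div}\sigma_K)_K+(\gamma_Kv,\sigma_K\cdot\nu)_{\partial K}.$$
Taking $\iota_Kv=0$ in (8) gives $\sigma_K\cdot\nu=\lambda_K$. Since $\lambda\in\Lambda$, the normal traces match across interfaces. ∎

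For $V_K=H^1(K)$, part (b) is [1, Theorem 5.1]. In that case $\widetilde V$ is dense in $L^2(\Omega)$. So (d) shows that the condition $f=\Pi f$ is necessary for original MHM to equal standard MsHHO. Part (c) removes this condition without changing the MsHHO matrix.

## 3. Convergence without regularity

### 3.1 Setting

From now on we use Galerkin solvers for the linear symmetric problem, with $M_F=\mathbb P^k(F)$. Put
$$n=k+1,\qquad H_K=\operatorname{diam}K,\qquad\delta|_K=\delta_K=H_K/n.$$
We write $\|\cdot\|_D$ for the $L^2(D)$ norm, omitting $D=\Omega$. The broken gradient is $\nabla_H$. The jump on a face is $[v]$, and equals the trace on boundary faces.

As in [1, Section 6.1], assume that $\mathcal T$ has a conforming shape-regular simplicial submesh whose simplices in $K$ have diameter comparable to $H_K$. Assume also that the cells, rescaled to unit diameter, are uniformly Lipschitz. Unless stated otherwise, constants $C,c$ depend only on these regularity parameters and on $d$. They are independent of $k$, $m$, $H_K$ and $A$.

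We use the standard $hp$ approximation result [17]. For integers $1\le s\le q+1$ and $v\in H^s(K)$, there is $p\in\mathbb P^q(K)$ with
$$\|v-p\|_K+\frac{H_K}{q+1}\|\nabla(v-p)\|_K\le C_s\Big(\frac{H_K}{q+1}\Big)^s|v|_{s,K}.\tag{9}$$
With the trace inequality $\|w\|_{\partial K}^2\le C(H_K^{-1}\|w\|_K^2+\|w\|_K\|\nabla w\|_K)$, this gives
$$\|v-\Pi_{\partial K}v\|_{\partial K}\le C_s\,\delta_K^{s-1/2}|v|_{s,K},\qquad1\le s\le n.\tag{10}$$

We allow two treatments of the boundary condition. Theorem 1 covers both.

- *Weak*, as in [1]. The one-level spaces are $H^1(K)$, and $\Gamma$ is the union of all closed faces.
- *Strong*. The one-level spaces consist of the $H^1(K)$ functions that vanish on boundary faces, with $N_K=\{0\}$ if $K$ has such a face. Here $\Gamma$ is the union of the closed interfaces.

Let $\widetilde H\supset H^1_0(\Omega)$ denote the one-level space $\widetilde V$. Let $u_H=Sf$ be the one-level solution, and put $\eta=\|u-u_H\|_a$. Define the layer
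$$L=\bigcup_K\{x\in K:\ \operatorname{dist}(x,\Gamma)\le C_0\delta_K\},$$
where $C_0$ is fixed in the proof of Lemma 2. Shape regularity gives $|L|\le C|\Omega|/n$.

**Theorem 2.**

**(a)** For every measurable $A$ as above and every $f\in L^2(\Omega)$,
$$\eta\le C\alpha^{-1/2}\big(\|\sigma\|_L+\|\delta f\|_L\big).$$

**(b)** There are $s_*=s_*(\Omega,\kappa)>0$ and $C_*$, depending only on $\Omega$, $\kappa$ and the mesh regularity, such that
$$\eta\le C_*\alpha^{-1/2}(k+1)^{-s_*}\|f\|,\qquad\|u-u_H\|\le C_*^2\,\alpha^{-1}(k+1)^{-2s_*}\|f\|.$$

**(c)** If $\sigma$ is cellwise in $H^s$ for an integer $1\le s\le k+1$, then
$$\eta^2\le C_s\sum_K\alpha_K^{-1}\Big(\frac{H_K}{k+1}\Big)^{2s}|\sigma|_{s,K}^2 .$$

**(d)** Consider any Galerkin solvers in subspaces of the one-level spaces. The common solution $u_h$ of original MHM and full-load MsHHO satisfies
$$\|u-u_h\|_a^2\le\eta^2+\inf_{v\in\widetilde V}\|u-v\|_a^2 .$$
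If $Q_K=\mathbb P^m(K)$ with $m\ge0$, the common solution $u_h'$ of fully explicit MHM and standard MsHHO satisfies
$$\|u_h-u_h'\|_a^2\le C\sum_K\alpha_K^{-1}\Big(\frac{H_K}{m+1}\Big)^2\|f-\Pi f\|_K^2 .$$

The infimum in (d) is zero for exact solvers. If the $V_K$ contain the restrictions of a global conforming finite element space, it is at most the squared error of that finite element method.

Parts (c) and (d) with $s=k+1$ recover (1). By (d), the energy bound in (b) also holds for the one-level standard method with the usual choice $m=k-1\ge0$.

### 3.2 Lifting jumps into a thin layer

**Lemma 2.** For every $v\in\widetilde H$ there is a cellwise $H^1$ function $w$, vanishing outside $L$, such that
$$v-w\in H^1_0(\Omega),\qquad\|\nabla_Hw\|+\|\delta^{-1}w\|\le C\|\nabla_Hv\|.$$

*Proof.* **Step 1: the jumps are small.** The face projections of the two traces of $v$ agree on each interface. The projection vanishes on each boundary face. Cells that touch have comparable diameters, so (10) with $s=1$ gives
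$$\sum_K\delta_K^{-1}\|[v]\|_{\partial K}^2\le C\|\nabla_Hv\|^2.\tag{11}$$

**Step 2: an auxiliary mesh.** Order the vertices of the simplicial submesh globally. Divide each simplex into $n^d$ simplices by edgewise subdivision [18]. The resulting mesh is conforming and shape-regular uniformly in $n$. Its simplices in $K$ have diameter between $c\delta_K$ and $C_0\delta_K$, and this fixes $C_0$.

For a vertex $z\in\Gamma$ of this mesh, let $\phi_z$ be its hat function, $\omega_z$ its patch, and $\delta_z=\operatorname{diam}\omega_z$. Write $\bar v_t$ for the mean of $v$ on a simplex $t$. If $z\in\partial\Omega$, set $c_z=0$. Otherwise set $c_z=\bar v_t$ for one chosen $t\subset\omega_z$. We claim the broken Poincaré inequality (cf. [19])
$$\delta_z^{-2}\|v-c_z\|_{\omega_z}^2\le C\Big(\|\nabla_Hv\|_{\omega_z}^2+\delta_z^{-1}\sum_{e\ni z}\|[v]\|_e^2\Big),\tag{12}$$
where $e$ runs over the facets of the auxiliary mesh.

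On each simplex $t\subset\omega_z$, the Poincaré and trace inequalities give
$$\|v-\bar v_t\|_t+\delta_z^{1/2}\big\|v|_t-\bar v_t\big\|_{\partial t}\le C\delta_z\|\nabla v\|_t .$$
Hence, if $t$ and $t'$ share a facet $e\ni z$,
$$\delta_z^{d-2}|\bar v_t-\bar v_{t'}|^2\le C\big(\|\nabla_Hv\|_{t\cup t'}^2+\delta_z^{-1}\|[v]\|_e^2\big).$$
If $e\subset\partial\Omega$ is a facet of $t$, the same bound holds with $t'$ omitted and $\bar v_{t'}$ replaced by $0$. The patch has a bounded number of simplices, and they are connected through facets containing $z$. If $z\in\partial\Omega$, some facet containing $z$ lies on $\partial\Omega$. Summing along chains of simplices proves (12).

**Step 3: the lifting.** Put
$$w=\sum_{z\in\Gamma}\phi_z(v-c_z),\qquad\chi=\sum_{z\in\Gamma}\phi_z .$$
Then $w$ vanishes outside $L$, $\chi=1$ on $\Gamma$, and
$$v-w=(1-\chi)v+\sum_{z\in\Gamma}c_z\phi_z .$$
The first term has zero trace on every $\partial K$. The second is in $H^1_0(\Omega)$, because $c_z=0$ on $\partial\Omega$. Thus $v-w\in H^1_0(\Omega)$.

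Finally, $|\nabla\phi_z|\le C/\delta_z$ and the patches have bounded overlap. Therefore
$$\|\nabla_Hw\|^2+\|\delta^{-1}w\|^2\le C\sum_{z\in\Gamma}\big(\|\nabla_Hv\|_{\omega_z}^2+\delta_z^{-2}\|v-c_z\|_{\omega_z}^2\big).$$
Since $v$ jumps only on coarse faces, (12) and (11) finish the proof. ∎

### 3.3 Proof of Theorem 2

For cellwise $H^1$ functions $v$, put $J(v)=(\sigma,\nabla_Hv)-(f,v)$. This functional vanishes on $H^1_0(\Omega)$. For $v\in\widetilde H$ we have $J(v)=a(u-u_H,v)$. Since $u-u_H\in\widetilde H$,
$$\eta=\sup_{0\ne v\in\widetilde H}J(v)/\|v\|_a .\tag{13}$$

(a) With $w$ from Lemma 2,
$$J(v)=J(w)\le\|\sigma\|_L\|\nabla_Hw\|+\|\delta f\|_L\|\delta^{-1}w\|\le C\alpha^{-1/2}\big(\|\sigma\|_L+\|\delta f\|_L\big)\|v\|_a .$$

(b) Meyers' theorem ([20], and [21] for Lipschitz domains) gives $p>2$ and $C_M$, depending only on $\Omega$ and $\kappa$, such that
$$\|\sigma\|_{L^p(\Omega)}\le C_M\|f\|.\tag{14}$$
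Put $s_*=\frac12-\frac1p$. Hölder's inequality gives $\|\sigma\|_L\le|L|^{s_*}C_M\|f\|$. Also $\|\delta f\|\le n^{-1}\operatorname{diam}(\Omega)\|f\|$. The energy bound now follows from (a) and $|L|\le C|\Omega|/n$.

For the $L^2$ bound, note that $e=u_H-u\in\widetilde H$ is $a$-orthogonal to $H^1_0(\Omega)$. Let $y$ and $y_H$ be the exact and one-level solutions with source $e$. Then
$$\|e\|^2=a(y_H,e)=a(y_H-y,e)\le\|y_H-y\|_a\,\eta .$$
Apply the energy bound to both factors.

(c) Integration by parts gives $J(v)=\sum_K(\sigma\cdot\nu,v)_{\partial K}$. The family $(\Pi_{\partial K}(\sigma\cdot\nu))_K$ belongs to $\Lambda$. Hence, for $v\in\widetilde H$,
$$J(v)=\sum_K\big(\sigma\cdot\nu-\Pi_{\partial K}(\sigma\cdot\nu),\,v-\Pi_{\partial K}v\big)_{\partial K}\le C_s\sum_K\delta_K^s|\sigma|_{s,K}\|\nabla v\|_K .$$
Here we used (10) and the fact that $\nu$ is constant on each face. Conclude by Cauchy–Schwarz and (13).

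(d) Let $P$ be the $a$-orthogonal projection of $\widetilde H$ onto $\widetilde V$. By Theorem 1 and (3), $u_h=Pu_H$. Thus
$$\|u-u_h\|_a^2=\|u-Pu\|_a^2+\|P(u-u_H)\|_a^2,$$
which gives the first bound. The second follows from Theorem 1(d), the identity $(f-\Pi f,v)=(f-\Pi f,v-\Pi v)$, and (9) with $q=m$ and $s=1$. ∎

## 4. The sharp rate on shifted grids

Let $\Omega=(0,1)^d$, and let $1/H\ge8$ be an integer. For $\theta\in[0,\frac12]$, let $\mathcal T_\theta$ be the grid cut out by the hyperplanes
$$x_i=(j+\theta)H,\qquad1\le i\le d,\quad1\le j\le 1/H-1 .$$
All cell sides have length in $[H/2,3H/2]$, so these meshes are uniformly regular. Let $\eta_\theta$ be the one-level error on $\mathcal T_\theta$. Let $\mathbb E$ be the mean over $\theta$, read as an upper integral. We measure the size of the problem by
$$\mathcal E=\|u\|_a^2+\beta^{-1}H^2\|f\|^2 .$$

**Theorem 3.** There are $c,C>0$, depending only on $d$, such that the following hold for all $H$ and $k$.

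**(a)** With strong boundary conditions, for every $A$ and $f$,
$$\mathbb E\,\eta_\theta^2\le C\,\frac{\kappa}{k+1}\,\mathcal E .$$

**(b)** For every $\kappa\ge2$ there are $A$ with $I\le A\le\kappa I$ and $f\neq0$ such that, for every $\theta$ and either treatment of the boundary,
$$\eta_\theta^2\ge c\,\min\Big(1,\frac{\kappa}{k+1}\Big)\,\mathcal E .$$

Hence, with strong boundary conditions and $k+1\ge\kappa\ge2$, the worst case over all $f$ and all $A$ of contrast at most $\kappa$ is
$$\sup_{A,f}\ \frac{\mathbb E\,\eta_\theta^2}{\mathcal E}\asymp\frac{\kappa}{k+1}.$$

*Proof of (a).* Fix $x\in\Omega$. If $x$ lies in the layer of $\mathcal T_\theta$, then $\operatorname{dist}(x_i/H-\theta,\mathbb Z)\le C/n$ for some $i$. This event has probability at most $C/n$. Theorem 2(a) and Fubini's theorem give
$$\mathbb E\,\eta_\theta^2\le\frac{C}{\alpha n}\big(\|\sigma\|^2+H^2\|f\|^2\big).$$
Now use $\|\sigma\|^2\le\beta\|u\|_a^2$. ∎

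*Proof of (b).* **Step 1: the data.** Put $\varepsilon=H/(8n)$ and
$$\Theta(t)=\max\big(-1,\min(1,2\cos(\pi t/\varepsilon))\big),\qquad E=\{t:\ \Theta(t)=1\}.$$
Then $\Theta(t-\varepsilon)=-\Theta(t)$ and $|\Theta'|\le2\pi/\varepsilon$. The set $E$ is $2\varepsilon$-periodic and has density $1/3$. Let $A$ be diagonal, with
$$A_{11}(x)=1+(\kappa-1)\mathbf 1_E(x_2)$$
and the other diagonal entries equal to $1$.

Fix $u\in C_c^\infty(\Omega)$, depending only on $d$, with $u=x_1$ on $D=[\frac18,\frac78]^d$. It solves the problem with source
$$f=-A_{11}\partial_1^2u-\sum_{i\ge2}\partial_i^2u .$$
We have $|f|\le C\kappa$, and hence $\mathcal E\le C\kappa$. On $D$ we have $f=0$ and $\sigma=A_{11}e_1$. For every $\theta$, at least $(3/8)^dH^{-d}$ cells lie in $D$, and each is a cube of side $H$.

**Step 2: a jump with vanishing moments.** Fix one of these cells, $K=y+(0,H)^d$. Let $\psi_0$ be the continuous trapezoidal function supported in $[y_2,y_2+H/2]$ and equal to $1$ on $[y_2+H/8,y_2+3H/8]$. Define
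$$\psi(t)=2^{-n}\sum_{j=0}^n\binom nj\psi_0(t-j\varepsilon).$$
Then $0\le\psi\le1$, $|\psi'|\le8/H$, and $\psi$ is supported in $[y_2,y_2+5H/8]$. The plateau of each translate of $\psi_0$ has length $H/4=2n\varepsilon$, which is a whole number of periods of $E$. Hence
$$\int_E\psi\ge H/12.\tag{15}$$
For a polynomial $p$ of degree at most $k=n-1$, the sign change of $\Theta$ under translation by $\varepsilon$ gives
$$\int\Theta\psi\,p=2^{-n}\int\Theta(t)\psi_0(t)\sum_{j=0}^n(-1)^j\binom njp(t+j\varepsilon)\,dt=0,\tag{16}$$
because the inner sum is an $n$-th finite difference of $p$.

**Step 3: the test function.** Let $\zeta=1$ if $d=2$, and $\zeta=\sin(\pi(x_3-y_3)/H)$ if $d=3$. With $t=x_1-y_1$, define
$$v_K(x)=\zeta\,\psi(x_2)\Big[1-\frac tH+\big(\Theta(x_2)-1\big)\Big(1-\frac t\varepsilon\Big)_+\Big]$$
in $K$, and $v_K=0$ elsewhere. Its trace vanishes on every face of $K$ except $\{t=0\}$, where it equals $\zeta\,\Theta\psi$. By (16), $v_K\in\widetilde H$.

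We have $|\nabla v_K|\le C/H+C\varepsilon^{-1}\mathbf 1_{\{t<\varepsilon\}}$ in $K$. Where $x_2\in E$, the factor $\Theta-1$ vanishes, so $|\partial_1v_K|\le1/H$ there. Consequently
$$\|v_K\|_a^2\le\|\nabla v_K\|_K^2+\kappa H^{d-2}\le C(n+\kappa)H^{d-2}.$$
Next, integrate in $x_1$ and use (16) with $p=1$:
$$J(v_K)=\int_KA_{11}\,\partial_1v_K=-\Big(\frac{2H}\pi\Big)^{d-2}(\kappa-1)\int_E\psi .$$
By (15) and $\kappa\ge2$, this gives $|J(v_K)|\ge c\kappa H^{d-1}$.

**Step 4: summation.** The functions $v_K$ are mutually $a$-orthogonal, and $J(v_K)=a(u-u_H,v_K)$. Bessel's inequality gives
$$\eta_\theta^2\ge\sum_{K\subset D}\frac{J(v_K)^2}{\|v_K\|_a^2}\ge c\,\frac{\kappa^2}{n+\kappa}.$$
Since $\mathcal E\le C\kappa$, the claim follows. ∎

Both bounds also hold for standard MsHHO and fully explicit MHM with $m=k-1\ge0$. For (a), use Theorem 2(d). For (b), note that $\Pi f=0$ on the cells used in the proof, so Step 4 is unchanged.

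With weak boundary conditions, the part of the layer along $\partial\Omega$ does not move with $\theta$. Its contribution from Theorem 2(a) must then be added to the bound in (a).

## 5. The exponent on a fixed mesh

On a fixed mesh, the exponent must depend on the contrast. In particular, the next theorem shows that the rate $k^{-1/2}$ can fail without averaging when $d=2$ and $\kappa>4$.

**Theorem 4.** Let $d=2$ and $\kappa>1$.

**(a)** If $\Omega$ is a rectangle, Theorem 2(b) holds for every $0<s_*<\frac1{2\sqrt\kappa}$, with $C_*$ depending also on $s_*$.

**(b)** On any mesh with an interface, there are $A$ of contrast $\kappa$ and a smooth $f$, both independent of $k$, such that the one-level error $\eta_k$ is not $O(k^{-s})$ for any $s>\frac1{\sqrt\kappa}$.

*Proof of (a).* Put $b=(\sqrt\kappa-1)/(\sqrt\kappa+1)$. It suffices to prove (14) for $2<p<1+1/b$, since $\frac12-\frac1p$ then covers the stated range. This is the known quasiconformal improvement of Meyers' exponent (cf. [22]), and we recall the reduction. Constants may depend on $\Omega$, $\kappa$ and $p$.

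We use the invertibility theorem for Beltrami operators [23] in the following form. If $\Phi_0\in H^1(\mathbb C)$ has compact support and $|\bar\partial\Phi_0|\le b|\partial\Phi_0|+h$ with $h\in L^p$ and $2<p<1+1/b$, then $\|\nabla\Phi_0\|_{L^p}\le C(b,p)\|h\|_{L^p}$.

Scale $A$ so that $\alpha\beta=1$. This does not change $\sigma$. Reflect $u$ and $f$ oddly across the sides of $\Omega$, and reflect $A$ accordingly. Repeating this extends the equation to a disc containing $\overline\Omega$. On that disc, write $f=\operatorname{div}F$ with $\|F\|_{L^p}\le C\|f\|$. Then $\sigma+F=(\partial_2\Psi,-\partial_1\Psi)$ for some $\Psi\in H^1$ of mean zero.

The inequality $|\xi|^2+|A\xi|^2\le(\kappa^{1/2}+\kappa^{-1/2})A\xi\cdot\xi$ shows that $\Phi=u+i\Psi$ satisfies
$$|\bar\partial\Phi|\le b|\partial\Phi|+C|F|.$$
Apply the quoted theorem to $\Phi$ times a cutoff equal to $1$ on $\Omega$. The extra terms are controlled by $\|\Phi\|_{L^p}\le C\|\Phi\|_{H^1}\le C\|f\|$. This proves (14). ∎

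*Proof of (b).* We centre Meyers' radial example [20] on an interface. Choose coordinates and $R>0$ such that:

- the closed disc of radius $2R$ about $0$ lies in $\Omega$;
- the segment $I=\{0\}\times(-R,R)$ lies in one interface;
- the half-disc $D^+=\{|x|<R,\ x_1>0\}$ lies in one cell.

Put $\omega=\kappa^{-1/2}$. In polar coordinates $(\rho,\vartheta)$, set
$$A=e_\rho\otimes e_\rho+\omega^2e_\vartheta\otimes e_\vartheta,\qquad u=\chi(\rho)\rho^\omega\cos\vartheta,$$
where $\chi$ is smooth, equals $1$ for $\rho\le R$, and vanishes for $\rho\ge2R$. For $\rho<R$, direct calculation gives
$$\sigma=(\partial_2\Psi,-\partial_1\Psi),\qquad\Psi=\omega\rho^\omega\sin\vartheta .$$
So $f=-\operatorname{div}\sigma$ vanishes there and is smooth on $\Omega$. On $I$, parametrized by $t=x_2$, we have $\Psi(t)=\omega\operatorname{sgn}(t)|t|^\omega$.

By (8), the flux $A\nabla u_H$ is divergence-free in $D^+$, and its normal trace on $I$ is a polynomial of degree at most $k$. It therefore has a stream function $\Psi_k\in H^1(D^+)$ whose trace $p_k$ on $I$ is a polynomial of degree at most $k+1$. Normalize $\Psi-\Psi_k$ to have mean zero. The Poincaré inequality and the trace embedding give, with a constant independent of $k$,
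$$\|\Psi-p_k\|_{L^q(I)}\le C_q\,\eta_k\qquad(2\le q<\infty).$$

Suppose that $\eta_k=O(k^{-s})$ for some $s>\omega$. We may assume $s<1$. Choose $q$ so that $s'=s-2/q>\omega$, and put $d_j=p_{2^{j+1}}-p_{2^j}$ for $j\ge0$.

We follow Bernstein's classical inverse argument. For polynomials $p$ of degree at most $l$, with $l\ge1$, the inequalities of Nikolskii and Bernstein [24, Chapter 4] state that
$$\|p\|_{L^\infty(I)}\le Cl^{2/q}\|p\|_{L^q(I)},\qquad\max_{|t|\le R/2}|p'(t)|\le Cl\,\|p\|_{L^\infty(I)} .$$
The first gives $\|d_j\|_{L^\infty(I)}\le C2^{-js'}$. Hence $\Psi=p_1+\sum_jd_j$, with uniform convergence on $I$. The second then gives, for $|t|\le R/2$,
$$|\Psi(t)-\Psi(0)|\le C|t|+C\sum_{j\ge0}2^{-js'}\min(1,2^j|t|)\le C|t|^{s'} .$$
This contradicts $|\Psi(t)-\Psi(0)|=\omega|t|^\omega$, because $s'>\omega$. ∎

**Scope.** Theorems 2–4 concern Galerkin solvers for the linear symmetric problem. I do not prove error bounds for the other solvers covered by Theorem 1, and I do not close the factor-two gap in Theorem 4.
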